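\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\ch}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\step}[2]{\par\medskip\noindent #1.\ {\bf #2}:\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
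\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Universal representations and amenability]
{Universal hypercyclic representations and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear representation of a countably infinite group $G$ is universal if it models
every free ergodic probability preserving action of $G$ by an invariant measure of
full support. Glasner and Weiss found such representations on Hilbert space and asked
which other Banach or Fr\'echet spaces carry them. We prove that the space of entire
functions on $\C^d$ carries one if and only if $G$ is amenable. More generally, we
answer the question for all stable power series spaces, and for all spaces containing
a complemented Banach space with a symmetric basis. The obstruction is a disjointness
theorem: when a nonamenable group acts linearly on the entire functions, every
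invariant probability measure is disjoint from the Bernoulli shifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group of continuous linear operators on a separable Fr\'echet space is
{\em hypercyclic} if it has a dense orbit. When the group preserves an ergodic
probability measure of full support, almost every orbit is dense. Glasner and Weiss
\cite{GW} discovered that a single representation can have enough measures of this
kind to reproduce all the free ergodic actions of the group.

Throughout, $G$ is a countably infinite group with identity $1_G$. Fr\'echet spaces
may be real or complex, and a representation is an action by continuous linear
operators.

\begin{defn}
A representation $\{S_g\}_{g\in G}$ on a separable Fr\'echet space $E$ is
{\em universal} if every free ergodic measure preserving action
$\Xb=(X,\mu,\{T_g\}_{g\in G})$ on a standard probability space is isomorphic to
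$(E,\nu,\{S_g\}_{g\in G})$ for some invariant Borel probability measure $\nu$ of full
support. If such a representation exists, $E$ is a {\em universal model} for $G$.
\end{defn}

Glasner and Weiss proved that Hilbert space is a universal model for every $G$. They
asked which separable Banach or Fr\'echet spaces can take its place
\cite[Problem 1.4]{GW}. We show that for the spaces of classical function theory the
answer depends on the group. Let $H(M)$ denote the space of holomorphic functions on
$M$, with the topology of locally uniform convergence, and let $\D$ be the unit disc.

\begin{thm}\label{main}
Let $d\ge1$. The space $H(\C^d)$ is a universal model for $G$ if and only if $G$ is
amenable. The space $H(\D^d)$ is a universal model for every $G$.
\end{thm}

All representations are allowed here; they need not come from an action on $\C^d$.

Theorem \ref{main} is part of a classification. Let $1\le\al_1\le\al_2\le\cdots$ tend
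to infinity, and put $\|x\|_t=\sum_n|x_n|e^{t\al_n}$. The {\em power series spaces}
of finite and infinite type are
$$
\La_0(\al)=\{x:\|x\|_t<\infty\ \ \forall t<0\},\qquad
\La_\infty(\al)=\{x:\|x\|_t<\infty\ \ \forall t\in\R\}.
$$
The sequence $\al$ is {\em stable} if $\sup_n\al_{2n}/\al_n<\infty$. We call it
{\em subpolynomial} if $\log\al_n/\log n\to0$. Taylor expansion gives
$H(\C^d)\cong\La_\infty(n^{1/d})$ and $H(\D^d)\cong\La_0(n^{1/d})$. The Schwartz space
and $C^\infty(\R/\Z)$ are isomorphic to $\La_\infty(1+\log n)$; see \cite{MV}.

\begin{thm}\label{class}
Let $\al$ be stable. Then $\La_0(\al)$ is a universal model for every $G$, while
$\La_\infty(\al)$ is a universal model for $G$ if and only if $G$ is amenable or $\al$
is subpolynomial.
\end{thm}

This follows from the next two theorems, each of which says more.

\begin{thm}\label{yes}
A separable Fr\'echet space is a universal model for $G$ as soon as it has a
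complemented subspace isomorphic to one of the following.
\begin{enumerate}
\item An infinite dimensional Banach space with a symmetric basis.
\item $\La_0(\al)$, with $\al$ stable.
\item $\La_\infty(\al)$, with $\al$ stable and subpolynomial.
\item $\La_\infty(\al)$, with $\al$ stable, provided that $G$ is amenable.
\end{enumerate}
\end{thm}

Case (1) includes $c_0$, $C[0,1]$, $\ell_p$ and $L_p[0,1]$ for $1\le p<\infty$. Recall
that two actions are {\em disjoint} if the product measure is their only joining.

\begin{thm}\label{no}
Let $G$ be nonamenable, and let $E$ be a closed subspace of $\La_\infty(\al)$, where
$\al$ is not subpolynomial. For every representation of $G$ on $E$ and every invariant
Borel probability measure $\nu$, the action on $(E,\nu)$ is disjoint from all
Bernoulli shifts of $G$.
\end{thm}

No moment condition is imposed on $\nu$, and $G$ need not be sofic. In particular
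$(E,\nu)$ has no nontrivial factor in common with a Bernoulli shift. By Seward's
theorem \cite{Se}, a free ergodic action of positive Rokhlin entropy has a nontrivial
Bernoulli factor. So if the action on $(E,\nu)$ is free and ergodic, its Rokhlin
entropy is zero.

Let $M$ be a connected Stein manifold of dimension $d\ge1$. If $M$ is
{\em parabolic}, that is, if its plurisubharmonic functions which are bounded above
are constant, then $H(M)\cong H(\C^d)$; see \cite{AKT,AS}. If $M$ is hyperconvex, then
$H(M)\cong H(\D^d)$; see \cite{Ay}. Hence:

\begin{cor}
If $M$ is parabolic, $H(M)$ is a universal model exactly for the amenable groups. If
$M$ is hyperconvex, $H(M)$ is a universal model for every $G$.
\end{cor}

The closest earlier work on the problem is that of Grivaux \cite{Gr}, who treated
$G=\Z$. She gave a criterion for universality in terms of summable orbits, and deduced
that a separable Banach space containing a complemented copy of a space with a
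subsymmetric basis is a universal model for $\Z$. She also noted that hereditarily
indecomposable spaces are not, since they have no frequently hypercyclic operators
\cite{Sh}. Cases (1)--(3) of Theorem \ref{yes} rest on a version of her criterion for
groups, and are the elementary part of this paper.

On the space of entire functions, Weiss \cite{W} constructed invariant measures for
the translation action of $\C$, using Runge's theorem along a sequence of Rokhlin
towers. This was extended to $\C^d$ by Gl\"ucksam and Weiss \cite{GlW}, and to Borel
actions by Slutsky, Sodin and Wennman \cite{SSW}. We use Weiss's scheme in Lemma
\ref{approx}. For an abstract group, however, there are no translations and no Runge
theorem. Our main construction is a representation in which finite pseudo-orbits can
be shadowed, and this property replaces Runge's theorem. It is obtained from free
orbits by a triangular change of basis, a device that goes back to Read \cite{R}.

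Theorem \ref{no} is related to the entropy bounds for Lipschitz actions on compact
spaces \cite[Section 3.7]{B}. In our situation the action is controlled only on a
compact set which orbits keep leaving, and case (4) of Theorem \ref{yes} shows that no
bound survives for amenable groups. For a nonamenable group we follow those random
walk paths which stay in the compact set. They are exponentially rare, but they still
carry too much information.

Section \ref{S:pre} contains a criterion for universality. The amenable case is
treated in Section \ref{S:am} and the nonamenable case in Section \ref{S:non}. Section
\ref{S:all} deals with the spaces that serve for every group. We do not obtain a
characterization among all Banach spaces, and the following remains open.

\begin{prob}
Is there a separable Banach space which is a universal model exactly for the amenable
groups?
\end{prob}

\section{Preliminaries}\label{S:pre}

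\subsection{Lengths and exponents}
Enumerate $G=\{a_1,a_2,\dots\}$, and let $|g|$ be the least value of $k_1+\dots+k_m$
over all expressions $g=a_{k_1}^{\pm1}\cdots a_{k_m}^{\pm1}$, with $|1_G|=0$. This
length is symmetric and subadditive. There are $2\cdot3^{j-1}$ words of total weight
$j\ge 1$, so the ball $B_r=\{g:|g|\le r\}$ has at most $3^r$ elements for $r\ge0$.

The spaces $\La_0(\ga)$ and $\La_\infty(\ga)$ are defined in the same way for any
countable family $\ga=(\ga_i)$ in $[1,\infty)$ whose counting function
$N_\ga(t)=\#\{i:\ga_i\le t\}$ is finite.

\begin{lem}\label{absorb}
Let $\al$ be stable.
\begin{enumerate}
\item There are $C\ge1$ and $\del>0$ with $N_\al(Ct)\ge t^\del$ for all $t\ge1$.
\item If $C\ge 1$ and $N_\ga(t)\le N_\al(Ct)$ for all $t\ge1$, then
$\La_r(\al)\times\La_r(\ga)\cong\La_r(\al)$ for $r=0,\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $q>1$ with $\al_{2n}\le q\al_n$. Then $N_\al(qt)\ge2N_\al(t)$. This gives (1),
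with $C=q\al_1$ and $q^\del=2$. For (2), merge $\al$ and $\ga$ into one nondecreasing
sequence $\beta$. Then $N_\al(t)\le N_\beta(t)\le N_\al(qCt)$, so
$\beta_n\le\al_n\le qC\beta_n$. Hence $\La_r(\beta)=\La_r(\al)$.
\end{proof}

\subsection{A criterion for universality}
Let $S$ be a representation on a separable Fr\'echet space $E$ whose topology is given
by seminorms $\|\cdot\|_1\le\|\cdot\|_2\le\cdots$. Given an action $\Xb$, let $\cM$ be
the vector space of measurable maps $\Phi:X\to E$ with $\Phi\circ T_g=S_g\circ\Phi$
a.e.\ for all $g$, taken modulo null sets. It is completely metrizable for convergence
in measure, and the sets
$$
\cU(k,\ep)=\{\Psi\in\cM:\mu(\|\Psi\|_k\ge\ep)<\ep\}
$$
form a base of neighborhoods of $0$.

\begin{lem}\label{crit}
Suppose that there are a dense set $D\subset E$ and a continuous real-linear
functional $\ell:E\to\R$ such that the following hold for all $k$ and $\ep>0$.
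\begin{enumerate}
\item[(a)] For every $v\in D$ and every $X'\subset X$ of positive measure, some
$\Psi\in\cU(k,\ep)$ satisfies $\|\Psi-v\|_k<\ep$ on a subset of $X'$ of positive
measure.
\item[(b)] There is $\eta>0$ such that, for every simple function
$f:X\to\Q\cap[-\eta,\eta]$ and every $\tau>0$, some $\Psi\in\cU(k,\ep)$ satisfies
$\mu(|\ell\circ\Psi-f|\ge\tau)<\ep$.
\end{enumerate}
Then some $\Phi\in\cM$ is an isomorphism of $\Xb$ onto $(E,\Phi_*\mu,S)$, with
$\Phi_*\mu$ of full support.
\end{lem}

\begin{proof}
For a nonempty open $O\subset E$, the set of $\Phi\in\cM$ with $\mu(\Phi^{-1}O)>0$ is
open. To see that it is dense, fix $\Phi$ and $\cU(k,\ep)$. Increasing $k$ and
decreasing $\ep$, we may assume that $O$ contains the $\|\cdot\|_k$-ball of radius
$3\ep$ about a point $u$. Choose $y\in E$ such that $X'=\{\|\Phi-y\|_k<\ep\}$ has
positive measure, and $v\in D$ with $\|v-(u-y)\|_k<\ep$. If $\Psi$ is given by (a),
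then $\Phi+\Psi$ lies in $O$ on a set of positive measure.

For a measurable $A\subset X$ and $\del>0$, consider the set of $\Phi\in\cM$ for which
there is a continuous $\chi:\R\to[0,1]$ with
$\int|\ch_A-\chi(\ell\circ\Phi)|\,d\mu<\del$. This set is open too. To see that it is
dense, fix $\Phi$ and $\cU(k,\ep)$ with $\ep<\del$, and take $\eta$ from (b). Choose a
simple $f:X\to\Q\cap[-\eta,\eta]$ such that $\ell(\Phi(x))+f(x)$ is always within
$\eta/16$ of $\eta\Z+\frac\eta2\ch_A(x)$. Take $\Psi$ from (b) with $\tau=\eta/16$.
Off a set of measure less than $\ep$, the value $\ell(\Phi(x)+\Psi(x))$ is within
$\eta/8$ of $\eta\Z+\frac\eta2\ch_A(x)$. So a suitable $\eta$-periodic $\chi$ works
for $\Phi+\Psi$.

Let $O$ run over a countable base, $A$ over a countable dense subset of the measure
algebra, and $\del$ over the numbers $1/n$. By Baire's theorem some $\Phi$ lies in all
of these sets. Then $\Phi_*\mu$ has full support and $\Phi$ generates the
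$\sigma$-algebra of $X$ modulo null sets. Since the spaces are standard, $\Phi$ is an
isomorphism.
\end{proof}

\section{The amenable case}\label{S:am}

\subsection{The representation}
Amenability is not used in this subsection.

\begin{prop}\label{shadow}
Let $Z$ be a separable Fr\'echet space and let $\del>0$. There are a family $\ga$ with
$N_\ga(t)\le t^\del$ for $t\ge1$, a representation $S$ of $G$ on
$E=Z\times\La_\infty(\ga)$, increasing seminorms $\|\cdot\|_k$ defining the topology
of $E$, and a countable dense invariant $\Q$-subspace $D\subset E$, with the following
properties.
\begin{enumerate}
\item There are $y_0\in D$ and a continuous real-linear functional $\ell$ with
$\ell(y_0)=1$ and $\ell(S_gy_0)=0$ for $g\ne1_G$.
\item Let $F\subset G$ be finite, $v:F\to D$, $k\ge1$ and $\tau>0$. There is $y\in D$
such that
$$
\|S_gy-v(g)\|_k<\tau
$$
for every $g$ with $B_kg\subset F$ and $v(hg)=S_hv(g)$ for all $h\in B_k$.
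\end{enumerate}
\end{prop}

Thus one true orbit follows $v$ at all the points near which $v$ is itself an orbit.
The accuracy $\tau$ is arbitrary, while the radius $k$ does not depend on $v$ or
$\tau$.

\begin{proof}
\step{1}{The algebraic structure}
Let $V$ be the direct sum of $Z$ and the vector space with basis
$\{y_{g,j}:g\in G,\ j\ge1\}$. Let $G$ act trivially on $Z$, and put
$S_hy_{g,j}=y_{hg,j}$. Fix a countable dense $\Q$-subspace $D_0$ of $Z$. Let $D_j$ be
the sum of $D_0$ and the span over $\Q$ (over $\Q(i)$ in the complex case) of the
$y_{g,j'}$ with $j'\le j$, and let $D=\bigcup_jD_j$.

Choose finitely supported maps $v_j:G\to D_{j-1}$, $j\ge1$, such that every finitely
supported map $G\to D$ occurs infinitely often among them. This is possible because
there are countably many such maps, and zero maps can be inserted to delay the list.
Put
$$
b_{g,j}=y_{g,j}-v_j(g),\qquad \Delta_j(h,g)=v_j(hg)-S_hv_j(g)\in D_{j-1}.
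$$
The change of basis is triangular, so the $b_{g,j}$ form a basis of a complement of
$Z$ in $V$. We have
\begin{equation}\label{action}
S_hb_{g,j}=b_{hg,j}+\Delta_j(h,g).
\end{equation}
For fixed $j$ and $h$, the defect $\Delta_j(h,g)$ vanishes for all but finitely many
$g$. Define the truncated distance to the defects by
$$
\rho_j(g)=\min\bigl(\{j\}\cup\{|h|:\Delta_j(h,g)\ne0\}\bigr).
$$
If $|h|+|h'|<\rho_j(g)$, then $v_j(h'hg)=S_{h'h}v_j(g)=S_{h'}v_j(hg)$. Therefore
\begin{equation}\label{lip}
\rho_j(hg)\ge\rho_j(g)-|h|.
\end{equation}

\step{2}{The seminorms}
Let $|\cdot|_k$ be increasing seminorms defining the topology of $Z$, and let
$Q=3^{1/\del}$. Given positive integers $n_j$, put
$\ga_{g,j}=n_jQ^{\max(|g|-j,\,0)}$ and
$$
\Bigl\|z+\sum c_{g,j}b_{g,j}\Bigr\|_k
=|z|_k+\sum|c_{g,j}|\exp\bigl(k\ga_{g,j}-n_j\rho_j(g)\bigr).
$$
On $D_{j-1}$ these seminorms depend only on $n_1,\dots,n_{j-1}$. So we can choose the
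$n_j$ inductively, so large that
\begin{equation}\label{nj}
n_j^\del\ge6^j,\qquad
\|\Delta_j(h,g)\|_j\le e^{n_j}\quad(h\in B_j,\ g\in G).
\end{equation}
Let $E$ be the completion of $V$. Rescaling the basis identifies it with
$Z\times\La_\infty(\ga)$, and $D$ is dense in it. For $t\ge1$,
$$
N_\ga(t)=\sum_{j:\,n_j\le t}\#B_{j+\log_Q(t/n_j)}
\le\sum_j3^j(t/n_j)^\del\le t^\del .
$$

\step{3}{Continuity}
Fix $h$ and $k$, and take an integer $k'\ge kQ^{|h|}+|h|$. We estimate the two terms
in (\ref{action}). Since $\ga_{hg,j}\le Q^{|h|}\ga_{g,j}$ and $n_j\le\ga_{g,j}$,
inequality (\ref{lip}) gives $\|b_{hg,j}\|_k\le\|b_{g,j}\|_{k'}$.

If $\Delta_j(h,g)\ne0$, then $\rho_j(g)\le|h|$. For $j\ge\max(k,|h|)$ it follows from
(\ref{nj}) that
$$
\|\Delta_j(h,g)\|_k\le e^{n_j}\le\|b_{g,j}\|_{|h|+1}\le\|b_{g,j}\|_{k'}.
$$
For the remaining $j$ there are only finitely many nonzero defects. Thus
$\|S_hb_{g,j}\|_k\le C\|b_{g,j}\|_{k'}$, with $C\ge1$ independent of $g$ and $j$. The
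form of the seminorms now gives $\|S_hx\|_k\le C\|x\|_{k'}$ on $V$. Hence $S$ extends
to a representation on $E$.

\step{4}{Conclusion}
For (1), let $y_0=y_{1_G,1}$ and let $\ell$ be the real part of the coefficient of
$b_{1_G,1}$. This works because $S_gy_0=b_{g,1}+v_1(g)$ and $v_1(g)\in Z$.

For (2), extend $v$ by zero. Choose $j>k$ with $v_j=v$, $F\subset B_j$ and
$e^{-n_j}<\tau$, and put $y=y_{1_G,j}$. If $g$ is as in (2), then $\ga_{g,j}=n_j$ and
$\rho_j(g)\ge k+1$. Consequently
$\|S_gy-v(g)\|_k=\|b_{g,j}\|_k\le e^{-n_j}<\tau$.
\end{proof}

\subsection{The construction of the measure}
Now let $G$ be amenable, let $E$, $S$, $D$ be as in Proposition \ref{shadow}, and let
$\Xb$ be a free ergodic action. By the theorem of Ornstein and Weiss \cite{OW}, see
also \cite{CFW}, the orbit relation is, on an invariant conull set, the union of an
increasing sequence $\cR_1\subset\cR_2\subset\cdots$ of Borel equivalence relations
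with finite classes. We restrict to such a set on which the action is free. Put
$$
F_n(x)=\{g:(x,T_gx)\in\cR_n\},\qquad X_{k,n}=\{x:B_k\subset F_n(x)\}.
$$
For each $k$ we have $\mu(X_{k,n})\to1$ as $n\to\infty$. Call a Borel map
$\Theta:X\to D$ {\em $n$-equivariant} if $\Theta(T_gx)=S_g\Theta(x)$ for all $x$ and
all $g\in F_n(x)$.

\begin{lem}\label{approx}
Let $\Theta$ be $n$-equivariant, $k\ge1$ and $\tau,\ep>0$. There is $\Psi\in\cM$ such
that $\|\Psi-\Theta\|_k<\tau$ on $X_{k,n}$, outside a set of measure less than $\ep$.
\end{lem}

\begin{proof}
Choose $n=m_0<m_1<\cdots$ with $\mu(X_{k+i,m_i})>1-2^{-i}\ep$ for $i\ge1$. Starting
from $\Theta_0=\Theta$, we construct $m_i$-equivariant maps $\Theta_i$ with
\begin{equation}\label{cauchy}
\|\Theta_{i+1}-\Theta_i\|_{k+i}<2^{-i-1}\tau\quad\text{on }X_{k+i,m_i}.
\end{equation}
Given $\Theta_i$, take a Borel transversal of $\cR_{m_{i+1}}$. For $x$ in the
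transversal, apply Proposition \ref{shadow}(2) to the map
$$
v_x:F_{m_{i+1}}(x)\to D,\qquad v_x(g)=\Theta_i(T_gx),
$$
with the parameters $k+i$ and $2^{-i-1}\tau$. Only countably many maps $v_x$ occur, so
the resulting vector $y_x$ can be chosen as a Borel function of $x$. Put
$\Theta_{i+1}(T_gx)=S_gy_x$ for $g\in F_{m_{i+1}}(x)$. By freeness this is well
defined, and it is $m_{i+1}$-equivariant. If $g\in F_{m_{i+1}}(x)$ and
$T_gx\in X_{k+i,m_i}$, then $B_{k+i}g$ lies in the domain of $v_x$, and
$v_x(hg)=S_hv_x(g)$ for $h\in B_{k+i}$. This proves (\ref{cauchy}).

By the Borel--Cantelli lemma, $\Theta_i$ converges a.e.\ to a map $\Psi$. Every $g$
eventually lies in $F_{m_i}(x)$, so $\Psi\in\cM$. Summing (\ref{cauchy}) on
$\bigcap_{i\ge0}X_{k+i,m_i}$ gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yes}(4)]
Let $Z$ be the given space. Take $\del$ from Lemma \ref{absorb}(1) and apply
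Proposition \ref{shadow}. By Lemma \ref{absorb}(2), the resulting space
$E=Z\times\La_\infty(\ga)$ is isomorphic to $Z$. It remains to check the conditions of
Lemma \ref{crit}. For $v\in D$ and a simple function $f:X\to\Q$, the map
$$
\Theta^n_{f,v}(x)=\sum_{g\in F_n(x)}f(T_gx)\,S_g^{-1}v
$$
takes values in $D$ and is $n$-equivariant. Fix $k$ and $\ep$.

(a) Choose $n$ with $\mu(X\setminus X_{k,n})<\min(\ep/3,\mu(X'))$. Since $\mu$ is
nonatomic, there is a set $A\subset X'\cap X_{k,n}$ of positive measure which meets
each $\cR_n$-class at most once and whose $\cR_n$-saturation has measure less than
$\ep/3$. The map $\Theta^n_{\ch_A,v}$ equals $v$ on $A$ and vanishes off the
saturation. Apply Lemma \ref{approx} to it, with accuracy $\ep$ and an exceptional set
of measure less than $\min(\ep/3,\mu(A))$. The resulting $\Psi$ satisfies (a).

(b) Choose $n$ with $\mu(X\setminus X_{k,n})<\ep/3$. The function
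$w(x)=\sum_{g\in F_n(x)}\|S_g^{-1}y_0\|_k$ is finite, so there is $\eta>0$ with
$\mu(\eta w\ge\ep/2)<\ep/3$. If $|f|\le\eta$, then
$$
\|\Theta^n_{f,y_0}\|_k\le\eta w,\qquad \ell\circ\Theta^n_{f,y_0}=f.
$$
The functional $\ell$ constructed above satisfies $|\ell|\le C\|\cdot\|_1$ for some
$C$. Lemma \ref{approx}, with accuracy $\min(\ep/2,\tau/C)$ and an exceptional set of
measure less than $\ep/3$, now gives (b).
\end{proof}

\section{The nonamenable case}\label{S:non}

We deduce Theorem \ref{no} from a statement in which linearity plays no part.

\begin{thm}\label{disj}
Let a nonamenable group $G$ act by Borel maps on a separable metric space $(Y,d)$,
preserving a Borel probability measure $\nu$. Suppose that there are Borel sets $K$ of
measure arbitrarily close to $1$ with the following properties.
\begin{enumerate}
\item[(H1)] For every $g\in G$ and $0<a<1$ there is $M$ such that
$d(gy,gy')\le M\,d(y,y')^a$ for all $y,y'\in K$.
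\item[(H2)] There is $b>0$ such that, for some arbitrarily large values of $t$, the
set $K$ can be partitioned into at most $\exp(t^b)$ Borel sets of diameter at most
$e^{-t}$.
\end{enumerate}
Then the action on $(Y,\nu)$ is disjoint from every Bernoulli shift of $G$.
\end{thm}

We use two classical facts. The first is Kesten's theorem \cite{K}: a nonamenable
group carries a finitely supported symmetric probability measure $\sigma_0$ whose
convolution operator on $\ell_2(G)$ has norm less than $1$.

The second is McDiarmid's inequality \cite{McD}, in its exponential form. Let $\xi$ be
a function of finitely many independent variables, and suppose that changing the
variable of index $h$ changes $\xi$ by at most $c_h$. If $\sum_hc_h^2\le V$, then the
mean of $\exp(s(\xi-\bar\xi))$ is at most $\exp(s^2V/8)$, where $\bar\xi$ denotes the
mean of $\xi$. Applying this to $N$ such functions and optimizing in $s$ gives the
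usual maximal inequality
\begin{equation}\label{max}
\overline{\max_{i\le N}\xi_i}\ \le\ \max_{i\le N}\bar\xi_i+\sqrt{\tfrac12V\log N}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{disj}]
Let $(\Omega,\kappa)$ be a Bernoulli shift, written so that $(g\om)(h)=\om(hg)$.
Suppose that $\la$ is a joining of $\nu$ and $\kappa$ other than the product.

\step{1}{The parameters}
Bounded Lipschitz functions are dense in $L_1(\nu)$, and functions of finitely many
coordinates are dense in $L_1(\kappa)$. So there are a Lipschitz function
$u:Y\to[-1,1]$ and a function $f:\Omega\to[-1,1]$, depending only on the coordinates
in a finite set $W\subset G$, such that
$$
\int f\,d\kappa=0,\qquad \int u(y)f(\om)\,d\la=40\,\theta>0 .
$$
Note that $\theta\le1/40$ and that $f(g\om)$ depends only on the coordinates in $Wg$.
Fix $K$ satisfying (H1) and (H2), with $\nu(K)>1-10\theta^2$.

Next let $\sigma$ be an even convolution power of $\sigma_0$ whose norm $\varrho$ on
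$\ell_2(G)$ is so small that
\begin{equation}\label{small}
e|W|^2\varrho\le\theta^2,\qquad \varrho^{\theta}\le e^{-3}.
\end{equation}
Consider the random walk $g_0=1_G$, $g_i=s_ig_{i-1}$, where the $s_i$ are independent
with law $\sigma$. The symbols $\PP$ and $\E$ will refer only to this walk. We have
$\PP(g_i=g)\le\varrho^i$ for every $g$.

Finally choose $a<1$ with $a^{-b}\le e$, and $M\ge1$ such that (H1) holds for all $g$
in the support of $\sigma$.

\step{2}{A lower bound}
For $z=(y,\om)$ put $\varphi(z)=\ch_K(y)e^{\theta u(y)f(\om)}$. Since $e^x\ge1+x$,
$$
\int\varphi\,d\la\ge1+40\theta^2-2\nu(Y\setminus K)\ge1+20\theta^2 .
$$
On $L_2(\la)$ let $(P\psi)(z)=\sum_s\sigma(s)\psi(sz)$ and $L\psi=\varphi P(\varphi\psi)$.
By the choice of $\sigma$, we have $P=P_1^2$ with $P_1$ self-adjoint and $P_11=1$.
Thus $L$ is a positive semidefinite operator, and
$\langle L1,1\rangle=\|P_1\varphi\|^2\ge(\int\varphi\,d\la)^2$. Put
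$$
I_r(z)=(L^r1)(z)=\E\prod_{i=1}^r\varphi(g_{i-1}z)\varphi(g_iz).
$$
Jensen's inequality for the spectral measure of the vector $1$ gives
\begin{equation}\label{lower}
\int I_r\,d\la\ge\langle L1,1\rangle^r\ge(1+20\theta^2)^{2r}\ge e^{20\theta^2r}.
\end{equation}

\step{3}{Predicting $u$ along a path}
Fix $C_1>0$ with $\mathrm{Lip}(u)M^{1/(1-a)}e^{-C_1}\le\theta$. Take a large $t$ as in
(H2), let $\mathcal P$ be the corresponding partition of $K$, and let $r$ be the
largest integer with $ta^r\ge C_1$. Then $r\to\infty$ as $t\to\infty$, and
\begin{equation}\label{count}
\log|\mathcal P|\le t^b\le(C_1a^{-r-1})^b\le C_2e^r,
\end{equation}
with $C_2$ independent of $t$.

Call a path $\pi=(g_0,\dots,g_r)$ of the walk {\em good} for $y$ if $g_iy\in K$ for
all $i\le r$. Suppose that $\pi$ is good for two points $y,y'$ of the same cell
$A\in\mathcal P$. Iterating (H1) gives $d(g_iy,g_iy')\le M^{1/(1-a)}e^{-ta^r}$, and so
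$|u(g_iy)-u(g_iy')|\le\theta$ for all $i\le r$. Hence we can choose numbers
$p_i(A,\pi)\in[-1,1]$ such that
$$
|u(g_iy)-p_i(A,\pi)|\le\theta\qquad\text{whenever $y\in A$ and $\pi$ is good for $y$.}
$$
Let $m=\lceil\theta r\rceil$, and define functions on $\Omega$ by
$$
\xi_A(\om)=\E\exp\Bigl(2\theta\sum_{m\le i<r}p_i(A,\pi)f(g_i\om)\Bigr).
$$
Only good paths contribute to $I_r(y,\om)$. For such a path the product defining $I_r$
is the exponential of $\sum_{i=0}^r\theta_iu(g_iy)f(g_i\om)$, where
$\theta_0=\theta_r=\theta$ and $\theta_i=2\theta$ otherwise. The terms with $i<m$ or
$i=r$ add up to at most $2\theta m\le2\theta^2r+1$. Replacing $u(g_iy)$ by $p_i$ in
the other terms costs at most $2\theta^2r$. Therefore
\begin{equation}\label{upper}
I_r(y,\om)\le e^{4\theta^2r+1}\max_{A\in\mathcal P}\xi_A(\om).
\end{equation}
The right side no longer involves $y$.

\step{4}{The mean of $\xi_A$}
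We erase loops. Given $\pi$, let $i_1=0$. Having defined $i_k\le r$, let $i_k'$ be the
last time $i\le r$ at which $Wg_i$ meets $Wg_{i_k}$, and let $i_{k+1}=i_k'+1$. Stop
when $i_k'=r$. The sets $Wg_{i_k}$ are pairwise disjoint. Let
$J(\pi)\subset\{1,\dots,r\}$ be the set of times other than the $i_k$.

For fixed $\pi$, the variables $f(g_i\om)$ with $i\notin J(\pi)$ are independent,
centered and bounded by $1$. Each of them satisfies
$\int\exp(2\theta p_if(g_i\om))\,d\kappa\le e^{2\theta^2}$, by Hoeffding's lemma. We
bound the factor of each time in $J(\pi)$ by $e$. This gives
$$
\int\xi_A\,d\kappa\le e^{2\theta^2r}\,\E e^{|J(\pi)|}.
$$
If $(i,i']$ is a maximal interval of $J(\pi)$, then $s_{i'}\cdots s_{i+1}\in W^{-1}W$.
For given $i<i'$ this event has probability at most
$|W|^2\varrho^{i'-i}\le(|W|^2\varrho)^{i'-i}$, and disjoint intervals give independent
events. Thus $\PP(J(\pi)=J)\le(|W|^2\varrho)^{|J|}$ for every set $J$. Summing over
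$J$ and using (\ref{small}), we get
$\E e^{|J(\pi)|}\le(1+e|W|^2\varrho)^r\le e^{\theta^2r}$. Hence
\begin{equation}\label{mean}
\int\xi_A\,d\kappa\le e^{3\theta^2r}.
\end{equation}

\step{5}{Concentration}
Each $\xi_A$ depends on finitely many coordinates. Changing $\om(h)$ changes it by at
most
$$
c_h=e^{2\theta r}\sum_{m\le i<r}\PP(h\in Wg_i).
$$
We have $\max_hc_h\le e^{2\theta r}r|W|\varrho^m$ and $\sum_hc_h\le e^{2\theta r}r|W|$.
By (\ref{small}),
$$
\sum_hc_h^2\le r^2|W|^2e^{4\theta r}\varrho^{\theta r}\le r^2|W|^2e^{-2r}.
$$
In view of (\ref{count}), the square root in (\ref{max}) tends to $0$ as $t\to\infty$.
So for large $t$, (\ref{mean}) yields
$\int\max_A\xi_A\,d\kappa\le e^{3\theta^2r}+1$.

\step{6}{Conclusion}
The marginal of $\la$ on $\Omega$ is $\kappa$. Integrating (\ref{upper}) and comparing
with (\ref{lower}), we obtain
$$
e^{20\theta^2r}\le e^{4\theta^2r+1}\bigl(e^{3\theta^2r}+1\bigr)
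$$
for arbitrarily large $r$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{no}]
Give $E$ the metric $d(x,x')=\|x-x'\|_0$. By the Lusin--Souslin theorem it has the
same Borel sets as the original topology. Since $\nu$ is tight, it suffices to verify
(H1) and (H2) for a set $K$ which is compact in the original topology.

For $g\in G$ there are $C$ and $k\ge0$ with $\|S_gx\|_0\le C\|x\|_k$ on $E$.
H\"older's inequality gives
$$
\|x\|_k\le\|x\|_0^a\,\|x\|_{k/(1-a)}^{1-a}\qquad(0<a<1).
$$
The last factor is bounded on $K-K$, which proves (H1). (This interpolation inequality
is a form of Vogt's property (DN); see \cite{MV}.)

Since $\al$ is not subpolynomial, there is $\beta>0$ with $\al_n\ge n^\beta$ for
infinitely many $n$. Take such an $n$, put $\tau=n^\beta$, and let $C\ge1$ bound
$\|\cdot\|_1$ on $K$. For $x\in K$ we have $\sum_{i\ge n}|x_i|\le Ce^{-\tau}$. The
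first $n-1$ coordinates lie in a ball of radius $C$ in a normed space of real
dimension at most $2n$. That ball is covered by at most $(3Ce^\tau)^{2n}$ balls of
radius $e^{-\tau}$. So $K$ splits into at most this many Borel sets of diameter at
most $e^{-t}$, where $t=\tau-\log(2+2C)$. As $n=\tau^{1/\beta}$, condition (H2) holds
with $b=2+1/\beta$.
\end{proof}

\section{Spaces that serve for every group}\label{S:all}

The first lemma is a version for groups of Grivaux's criterion \cite{Gr}. It uses the
same equivariant maps as \cite{GW,Gr}.

\begin{lem}\label{summable}
Let $S$ be a representation on a separable Fr\'echet space $E$. Suppose that the set
$D$ of vectors $v$ with $\sum_g\|S_gv\|_k<\infty$ for all $k$ is dense. Suppose also
that some $y_0\in D$ and some continuous real-linear $\ell$ satisfy $\ell(y_0)=1$ and
$\ell(S_gy_0)=0$ for $g\ne1_G$. Then $S$ is universal.
\end{lem}

\begin{proof}
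Let $\Xb$ be free and ergodic. For $v\in D$ and bounded measurable $f:X\to\R$, the map
$\Psi_{f,v}(x)=\sum_gf(T_gx)S_g^{-1}v$ belongs to $\cM$. Condition (b) of Lemma
\ref{crit} holds because $\ell\circ\Psi_{f,y_0}=f$ and
$\|\Psi_{f,y_0}\|_k\le\|f\|_\infty\sum_g\|S_gy_0\|_k$.

For (a), choose a finite $F\ni1_G$ with $\sum_{g\notin F}\|S_g^{-1}v\|_k<\ep$. By
freeness there is $A\subset X'$ of positive measure with $A\cap T_gA=\emptyset$ for
$g\in F\setminus\{1_G\}$. We may take it so small that
$\mu(A)\sum_g\|S_gv\|_k<\ep^2$. Then $\Psi_{\ch_A,v}\in\cU(k,\ep)$ by Markov's
inequality, and $\|\Psi_{\ch_A,v}-v\|_k<\ep$ on $A$.
\end{proof}

For example, Lemma \ref{summable} applies to the shift on $Z^G$, for any separable
Fr\'echet space $Z\ne0$. So $Z^\N$ is a universal model for every $G$.

To pass from a complemented subspace to the whole space, we map a space of fixed
vectors densely into the complement.

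\begin{lem}\label{complement}
Let $S$ be a representation on a Fr\'echet space $Y$. Let $y_{g,m}$, for $g\in G$ and
$m\ge0$, be vectors with dense span, having biorthogonal functionals $y_{g,m}^*$ which
are all continuous for a single continuous norm. Suppose that
\begin{enumerate}
\item $S_hy_{g,m}=y_{hg,m}$;
\item each series $u_m=\sum_gy_{g,m}$ converges absolutely;
\item $Px=\sum_{m\ge1}y^*_{1_G,m}(x)u_m$ defines a continuous operator on $Y$.
\end{enumerate}
Then every separable Fr\'echet space $E$ containing a complemented copy of $Y$ is a
universal model for $G$.
\end{lem}

\begin{proof}
The operator $P$ is a projection, and $S_hP=P$. Let $Y_1=\ker P$. Then
$E\cong Y_1\times Z$ for a separable Fr\'echet space $Z$. Choose $z_m\in Z$, $m\ge1$,
with dense span. Scale them down so rapidly that
$Ux=\sum_{m\ge1}y^*_{1_G,m}(x)z_m$ defines a continuous operator $Y\to Z$. This is
possible by the assumption on the functionals. Note that $UP=U$.

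Define $J:Y\to Y_1\times Z$ by $Jx=(x-Px,Ux)$. Its range contains $Y_1\times\{0\}$ and
the vectors $Ju_m=(0,z_m)$, so it is dense. On $Y_1\times Z$ put
$$
S'_h(x,z)=(S_hx-PS_hx,\ z+US_hx).
$$
The identities $S_hP=P$ and $UP=U$ give $S'_hJ=JS_h$. Since $J$ has dense range, $S'$
is a representation. The vectors $Jy_{g,m}$ have summable orbits and dense span.
Finally $Jy_{g,0}=(y_{g,0},0)$. So Lemma \ref{summable} applies, with
$y_0=Jy_{1_G,0}$ and $\ell(x,z)=\operatorname{Re}y^*_{1_G,0}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yes}(1)--(3)]
In each case we find a space $Y$ as in Lemma \ref{complement}. We use the fact that
$\sum_g4^{-|g|}<\infty$.

\step{1}{Symmetric bases}
Index the normalized symmetric basis as $(\epsilon_{g,m})$ and put
$y_{g,m}=4^{-|g|}\epsilon_{g,m}$. Each $S_h$ is the product of a permutation of the
basis and a bounded diagonal operator. Moreover $P=\sum_g4^{-|g|}P_g$, where the
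operators $P_gx=\sum_{m\ge1}x_{1_G,m}\epsilon_{g,m}$ are uniformly bounded by symmetry.
Thus Lemma \ref{complement} applies.

\step{2}{Power series spaces}
Let $r=0$ or $r=\infty$. Below we choose a nondecreasing sequence
$\phi(n)\ge\al_{4^n}$ and a real sequence $\psi(n)$, $n\ge0$, such that
$w_t(n)=\exp(t\phi(n)-\psi(n))$ has the following properties for every $t<r$.
\begin{enumerate}
\item[(i)] For every $k$ there is $t'<r$ with $w_t(n')\le w_{t'}(n)$ whenever
$|n-n'|\le k$.
\item[(ii)] $w_t(n+1)/w_t(n)\to0$.
\end{enumerate}
Given these, put $\ga_{g,m}=\phi(|g|+m)$ and $Y=\La_r(\ga)$. At most
$\sum_{i\le n}3^i\le4^n$ pairs satisfy $|g|+m\le n$, so $N_\ga\le N_\al$. By Lemma
\ref{absorb}, $Y$ is isomorphic to a complemented subspace of $\La_r(\al)$.

Let $y_{g,m}$ be the unit vector of index $(g,m)$ multiplied by $e^{-\psi(|g|+m)}$, so
that $\|y_{g,m}\|_t=w_t(|g|+m)$. By (i), each $S_h$ is continuous. By (ii),
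$w_t(m+i)\le C_t4^{-i}w_t(m)$ for all $m,i\ge0$. Hence
$\sum_g\|y_{g,m}\|_t\le C_t'\|y_{1_G,m}\|_t$, which gives conditions (2) and (3) of
Lemma \ref{complement}.

\step{3}{The choice of $\phi$ and $\psi$}
For $r=0$, take $q>1$ with $\al_{2n}\le q\al_n$, and put $\phi(n)=\al_1q^{2n}$ and
$\psi=0$. Then (i) holds with $t'=tq^{-2k}$, and (ii) holds because $t<0$.

For $r=\infty$ and $\al$ subpolynomial, we have $\log\al_{4^n}=o(n)$. Put
$$
\log\phi(n)=\inf_{0<\ep\le1}\Bigl(\ep n+\sup_{j\ge0}\,(\log\al_{4^j}-\ep j)\Bigr),
\qquad \psi(n)=\sum_{j=0}^n\phi(j).
$$
The sequence $\log\phi(n)$ is concave, nondecreasing and $o(n)$, and
$\phi(n)\ge\al_{4^n}$. So $\phi(n)\to\infty$ and $\phi(n+1)/\phi(n)\to1$, which gives
(ii). Let $C=\sup_n\phi(n+1)/\phi(n)$. For $|n-n'|\le k$ we have
$\phi(n')\le C^k\phi(n)$ and $|\psi(n')-\psi(n)|\le kC^k\phi(n)$. Thus (i) holds with
$t'=(|t|+k)C^k$.
\end{proof}

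\begin{proof}[Proof of Theorems \ref{class} and \ref{main}]
The positive assertions of Theorem \ref{class} are cases (2)--(4) of Theorem
\ref{yes}. Suppose that $G$ is nonamenable and $\al$ is not subpolynomial. The
Bernoulli shift on $\{0,1\}^G$ with uniform base is free and ergodic, and it is not
disjoint from itself. By Theorem \ref{no} it has no model in $\La_\infty(\al)$. This
proves Theorem \ref{class}. Theorem \ref{main} is the case $\al_n=n^{1/d}$.
\end{proof}

\end{document}
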